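\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DontPrintSemicolon

\title{A Sublinear-Time Spectral Clustering Oracle\\ with Optimal Error on Every Cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study clustering oracles for $n$-vertex graphs that consist of $k$ clusters of comparable size, each with inner conductance at least $\varphi$ and outer conductance at most $\eps$. Earlier oracles that recover every cluster need a conductance gap that grows with $k$, and their error grows with $k$ too. We give an oracle that works whenever $\eps/\varphi^2$ is below a constant and recovers every cluster up to an $O(\eps/\varphi^2)$ fraction of its size. Up to a factor $\varphi^{-2}\poly(\log n)$, a query takes time $(n/k)^{1/2+O(\eps/\varphi^2)}$, and preprocessing takes $k$ times as long. This attains the per-cluster error sought by Gluch et al.\ (2021) and improves the gap, the error and the running times of Shen and Peng (2023). It also improves the error and the running-time exponent of Kapralov, Kochetkova and Wrzos-Kaminska (2026). At a further cost independent of $n$, $k$ and $\eps$, we reduce the error to $O(\eps/\varphi)$, which is optimal.
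\end{abstract}

\section{Introduction}\label{sec:intro}

Graph clustering asks for a partition of the vertices of a graph into $k$ groups, each well connected internally and only weakly attached to the others. Spectral clustering is a standard way to find such a partition. It has to process the whole graph, however, even when only a few cluster labels are wanted.

A \emph{sublinear-time spectral clustering oracle} avoids this cost. In a preprocessing phase it inspects a small part of the graph $G$ and builds a data structure. In a query phase it answers \textsc{WhichCluster}$(G,x)$ for any vertex $x$. Both phases should take sublinear time, and all the answers should describe a single clustering that is close to the ground truth.

We consider graphs with $k$ hidden clusters of inner conductance at least $\varphi$ and outer conductance at most $\eps$. Suppose for now that $\varphi$ is constant, and ignore logarithmic factors in running times. Gluch, Kapralov, Lattanzi, Mousavifar and Sohler \cite{GKLMS} asked for an oracle that recovers \emph{every} cluster up to an $O(\eps)$ fraction. They achieved $O(\eps\log k)$ for $\eps\ll1/\log k$, with preprocessing time $2^{\poly(k/\eps)}n^{1/2+O(\eps)}$. Shen and Peng \cite{SP} reduced the preprocessing time to $\poly(k)\,n^{1/2+O(\eps)}$. Their oracle needs $\eps\ll k^{-9/2}\log^{-3}k$ and has per-cluster error $O(k^{3/2}\eps^{1/3})$. Kapralov, Kochetkova and Wrzos-Kaminska \cite{KKW} then reduced the query time to $\sqrt{n/k}\cdot n^{O(\eps\log(1/\eps))}$. They bound the \emph{total} number of misclassified vertices by $\eps^{\Omega(1)}n$, a guarantee that allows entire clusters to be lost when $k$ is large.

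We show that there is no need to choose among these guarantees. Our oracle works for every $\eps$ below a constant and has error $O(\eps)$ on every cluster. Its query time is $(n/k)^{1/2+O(\eps)}$ and its preprocessing time is $k(n/k)^{1/2+O(\eps)}$. We also determine the best possible dependence of the error on $\varphi$.

\subsection{Basic definitions}

We use the model of \cite{GKLMS,SP,KKW}. The graph $G=(V,E)$ is $d$-regular with $n$ vertices, and any entry of its adjacency list can be read in constant time. We write $E(X,Y)$ for the set of edges between disjoint sets $X$ and $Y$.

\begin{defn}[Inner and outer conductance]
For a nonempty set $C\subseteq V$, let
\[
\phi_{\rm out}(C,V)=\frac{|E(C,V\setminus C)|}{d|C|},\qquad
\phi_{\rm in}(C)=\min_{X\subseteq C,\ 0<|X|\le|C|/2}\frac{|E(X,C\setminus X)|}{d|X|},
\]
with the convention that $\phi_{\rm in}(C)=1$ when $|C|=1$.
\end{defn}

\begin{defn}[$(k,\varphi,\eps)$-clustering]
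A partition $C_1,\dots,C_k$ of $V$ is a \emph{$(k,\varphi,\eps)$-clustering} if $\phi_{\rm in}(C_i)\ge\varphi$ and $\phi_{\rm out}(C_i,V)\le\eps$ for every $i$. It is \emph{$\gamma$-balanced} if $\gamma\frac nk\le|C_i|\le\frac{n}{\gamma k}$ for every $i$.
\end{defn}

\subsection{Main results}

As in \cite{SP}, the balance parameter $\gamma\in(0,1]$ is a constant. All hidden constants depend only on $\gamma$, and $\tO$ also hides a factor $\poly(\log n)$. The algorithm is given $n,d,k,\varphi,\eps$ and $\gamma$.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$. Let $k\ge2$, $\varphi\in(0,1)$, $0\le\eps\le c\varphi^2$ and $\delta\in[0,1]$. Let $G$ be a $d$-regular $n$-vertex graph with a $\gamma$-balanced $(k,\varphi,\eps)$-clustering $C_1,\dots,C_k$. A clustering oracle for $G$ can be constructed in time
\[
\tO\big(\varphi^{-2}\,k\,(n/k)^{\max\{1/2,\,1-\delta\}+O(\eps/\varphi^2)}\big).
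\]
It occupies $\tO\big(k(n/k)^{1-\delta+O(\eps/\varphi^2)}+\varphi^{-2}\big)$ space, including all random bits used by queries. With probability at least $0.95$, it has the following properties.
\begin{enumerate}
\item Every \textsc{WhichCluster} query is answered in time $\tO\big(\varphi^{-2}(n/k)^{\delta+O(\eps/\varphi^2)}\big)$.
\item The sets $U_i=\{x\in V:\textsc{WhichCluster}(G,x)=i\}$ partition $V$, and for some permutation $\pi$ of $[k]$,
\[
|U_{\pi(i)}\triangle C_i|\le O\Big(\frac{\eps}{\varphi^2}\Big)|C_i|+O(\log k)\qquad\text{for all }i\in[k].
\]
\item If the oracle may also answer \textbf{outlier}, so that the $U_i$ are disjoint but need not cover $V$, then the bound in item 2 holds without the term $O(\log k)$.
\end{enumerate}
\end{theorem}

Outliers count as misclassified in item 3. The additive term in item 2 is a number of vertices, not a fraction, and it comes only from spreading the outliers over the $k$ labels. It is absorbed as soon as $\frac{\eps}{\varphi^2}\cdot\frac nk\ge\log k$. Moreover, item 3 shows that outliers exist only if $\frac{\eps}{\varphi^2}|C_i|=\Omega(1)$. The error of the partition therefore never exceeds $O(\frac{\eps}{\varphi^2}\log k)|C_i|$.

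\begin{table}[H]
\centering\footnotesize
\caption{Clustering oracles for constant $\varphi$ and $\delta=1/2$. Running times omit $\poly(\log n)$ factors.}
\label{tab:compare}
\smallskip
\begin{tabular}{lllll}
\toprule
& range of $\eps$ & preprocessing time & query time & error\\
\midrule
\cite{Peng} & $\ll\frac{1}{\poly(k)\log n}$ & $\poly(\frac k\eps)\sqrt n$ & $\poly(\frac k\eps)\sqrt n$ & $O(k\sqrt\eps)\,n$ in total\\[3pt]
\cite{GKLMS} & $\ll\frac1{\log k}$ & $2^{\poly(k/\eps)}n^{1/2+O(\eps)}$ & $\poly(\frac k\eps)n^{1/2+O(\eps)}$ & $O(\eps\log k)|C_i|$\\[3pt]
\cite{SP} & $\ll\frac1{k^{9/2}\log^3k}$ & $\poly(k)n^{1/2+O(\eps)}$ & $\poly(k)n^{1/2+O(\eps)}$ & $O(k^{3/2}\eps^{1/3})|C_i|$\\[3pt]
\cite{KKW} & $\ll1$ & $\sqrt{nk}\,n^{O(\eps\log(1/\eps))}$ & $\sqrt{n/k}\,n^{O(\eps\log(1/\eps))}$ & $\eps^{\Omega(1)}n$ in total\\[3pt]
Theorem \ref{thm:main} & $\ll1$ & $k(n/k)^{1/2+O(\eps)}$ & $(n/k)^{1/2+O(\eps)}$ & $O(\eps)|C_i|$\\
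\bottomrule
\end{tabular}
\end{table}

Table \ref{tab:compare} compares Theorem \ref{thm:main} with earlier work. Relative to \cite[Theorem 1]{SP}, the gap and the error rate no longer depend on $k$, the error is linear in $\eps$, and queries become faster as $k$ grows. Relative to \cite{GKLMS}, the error rate drops from $O(\eps\log k/\varphi^3)$ to $O(\eps/\varphi^2)$, and the factors $2^{\poly(k/\eps)}$ and $\poly(1/\eps)$ disappear from the running times. Relative to \cite{KKW}, the error is linear in $\eps$ and holds for each cluster, and the exponent loses its factor $\log(1/\eps)$.

The parameter $\delta$ trades space for query time, as in \cite{GKLMS,KKW,SZPH}. Taking $\delta=0$ labels all vertices in time $\tO(\varphi^{-2}n^{1+O(\eps/\varphi^2)})$. Remark \ref{rem:space} explains how to run the preprocessing itself in small space.

For constant $\varphi$, the error rate in Theorem \ref{thm:main} is optimal up to a constant factor. Our second result settles the dependence on $\varphi$ as well. Its formal version is proved in Appendix \ref{app:refine}.

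\begin{theorem}[Informal; optimal misclassification error]\label{thm:refine}
If the query time in Theorem \ref{thm:main} is multiplied by $d^{O(1/\varphi^3)}$, then the error rate $O(\eps/\varphi^2)$ can be replaced by $O(\eps/\varphi)$. No algorithm can guarantee an error rate $o(\eps/\varphi)$, regardless of its running time.
\end{theorem}

\subsection{Related work}

Counting collisions between random walks goes back to the expansion tester of Goldreich and Ron \cite{GR}. Czumaj, Peng and Sohler \cite{CPS} used it to test $k$-clusterability, and Peng \cite{Peng} built a robust oracle on their approach. Chiplunkar et al.\ \cite{CKKMP} gave a tester that works with a constant gap. They also proved that $n^{1/2+\Omega(\eps)}$ queries are needed to tell one cluster from two, and this bound is extended in \cite{KKW} to $(n/k)^{1/2+\Omega(\eps)}$ for approximating $k$. Our query time has the same form, although we prove no running-time lower bound for oracles. Shen, Zhu, Peng and Huang \cite{SZPH} implemented the oracles of \cite{GKLMS,SP} in less than $\sqrt n$ memory, leaving their gaps and errors unchanged. Oracles have also been designed for signed graphs \cite{NP}, for hierarchical clustering \cite{KKLM}, and for graphs with noisy vertex labels \cite{FKKLMW}.

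Among global algorithms, Sinop \cite{Sinop} recovers every cluster up to an $O(\sqrt\eps/\varphi)$ fraction in polynomial time, with no restriction on cluster sizes. Theorem \ref{thm:main} improves this rate quadratically for balanced clusters. Local partitioning algorithms such as \cite{ACL,OT} output the whole cluster around a given vertex, so in our setting they take time $\Omega(n/k)$.

\section{Preliminaries}\label{sec:prelim}

We allow self-loops, each of which fills one slot of an adjacency list. A graph of maximum degree $d$ can thus be padded to a $d$-regular one. Let $A$ be the adjacency matrix, $L=I-A/d$ the normalized Laplacian, and $M=I-L/2$ the lazy random walk matrix. We write $\one_X$ for the indicator vector of $X$, and $\|\cdot\|$ for the Euclidean norm of a vector or the spectral norm of a matrix. The principal submatrix of $W$ on an index set $T$ is $W_T$. The logarithm $\log$ is to base $2$. Arithmetic has unit cost, and space is counted in words. ``With high probability'' means with probability $1-O(1/n)$.

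We fix the parameters
\begin{gather*}
\eta=\eps/\varphi^2,\qquad \theta=\max\{\eta,\log^{-2}n\},\qquad m=\max\{1,\gamma n/k\},\qquad B=\gamma^{-2},\\
\rho=\frac1{32B},\qquad t=2\big\lceil4\varphi^{-2}\ln(Bm\log n)\big\rceil,\qquad \Lambda=m^{\eta}\log n .
\end{gather*}
Then $m\le|C_i|\le Bm$ and $m=\Theta(n/k)$, and
\begin{equation}\label{eq:t}
(1-\varphi^2/4)^{t/2}\le\frac1{Bm\log n},\qquad \eps t=O(\log\Lambda).
\end{equation}
Factors $\Lambda^{O(1)}$ are absorbed by the time and space bounds of Theorem \ref{thm:main}. Since $c$ is small and $n$ is large, we may assume that $\theta$ is smaller than any required constant.

Let $Q$ be the orthogonal projection onto the span of $\one_{C_1},\dots,\one_{C_k}$. Let $P$ be the orthogonal projection onto the top $k$ eigenvectors of $M$, so that $P(x,y)$ is the dot product of the spectral embeddings of $x$ and $y$. Facts of the following kind are standard \cite{PSZ,Sinop,GKLMS}.

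\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The top $k$ eigenvalues of $M$ lie in $[1-\eps,1]$, and the others lie in $[0,1-\varphi^2/4]$.
\item $\|(I-P)Q\|^2\le4\eta$ and $\|P-Q\|\le4\sqrt\eta$.
\item $M^\ell(x,y)\le2/m$ for all $x,y\in V$ and all $\ell\ge t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cheeger's inequality \cite{Chung}, a $d$-regular graph of conductance at least $\varphi$ has second normalized Laplacian eigenvalue at least $\varphi^2/2$. Apply this to each $G[C_i]$, padded with loops, and drop the edges between clusters. This gives
\begin{equation}\label{eq:poincare}
z^TLz=\frac1d\sum_{\{x,y\}\in E}(z(x)-z(y))^2\ge\frac{\varphi^2}2\|(I-Q)z\|^2\qquad(z\in\R^V).
\end{equation}
If $z=\sum_ia_i\one_{C_i}$, then $z^TLz\le\frac2d\sum_ia_i^2|E(C_i,V\setminus C_i)|\le2\eps\|z\|^2$. Item 1 follows from the Courant--Fischer theorem.

For $z$ in the range of $Q$ we have $\frac{\varphi^2}2\|(I-P)z\|^2\le z^TLz\le2\eps\|z\|^2$, so $\|(I-P)Q\|^2\le4\eta$. Applying \eqref{eq:poincare} to the range of $P$ likewise gives $\|(I-Q)P\|^2\le4\eta$. Item 2 follows since $P-Q=P(I-Q)-(I-P)Q$.

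A probability vector $q$ satisfies $\|Qq\|^2\le1/m$. By \eqref{eq:poincare},
\[
\|Mq\|^2\le q^TMq\le\Big(1-\frac{\varphi^2}4\Big)\|q\|^2+\frac{\varphi^2}{4m}.
\]
Hence $\|M^r\one_x\|^2\le(1-\varphi^2/4)^r+1/m\le2/m$ for $r\ge t/2$. Item 3 follows by applying Cauchy--Schwarz to $M^\ell(x,y)=\langle M^{t/2}\one_x,M^{\ell-t/2}\one_y\rangle$.
\end{proof}

Following \cite{KKW}, we replace $P$ by a polynomial in $M$ that has small coefficients and no terms of low degree. Their polynomial comes from Chebyshev approximation. We instead compose $z\mapsto z^\tau$ with the classical amplification polynomial (see, e.g., \cite{BNRW}). This choice removes the factor $\log(1/\eps)$ from the exponent.

\begin{lemma}\label{lem:filter}
There is an explicit polynomial $p:[0,1]\to[0,1]$ such that $H=p(M)$ and $F=H^2$ have the following properties.
\begin{enumerate}
\item $F=\sum_{\ell\in\Gamma}c_\ell M^\ell$, where $\sum_\ell|c_\ell|\le\Lambda^{O(1)}$ and $\Gamma$ is a set of $O(\log n)$ integers between $2t$ and $O(\varphi^{-2}\log^3n)$ that contains $2t$.
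\item $\|H-Q\|=O(\sqrt\theta)$.
\item $\|F\one_{C_i}-\one_{C_i}\|^2=O(\eta m)$ for every $i\in[k]$.
\item If $\eta\le\log^{-2}n$, then $F=M^{2t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $p$ so that items 1 and 4 hold and
\begin{equation}\label{eq:p}
1-p(z)=O(\sqrt\eta)\ \text{ on }[1-\eps,1],\qquad p(z)\le\theta\ \text{ on }[0,1-\varphi^2/4].
\end{equation}
If $\eta\le\log^{-2}n$, take $p(z)=z^t$. Then \eqref{eq:p} follows from \eqref{eq:t} and from $\eps t=O(\eta\log n)=O(\sqrt\eta)$.

Otherwise let $\tau=\lfloor\frac1{8\eps}\rfloor\ge\frac1{16\eps}$ and $a=\lceil t/\tau+\log(1/\eta)\rceil=O(\log\Lambda)$. Define
\[
p(z)=\sum_{j=a}^{2a}\binom{2a}{j}z^{\tau j}(1-z^\tau)^{2a-j}.
\]
This is the probability of at least $a$ successes in $2a$ independent trials with success probability $z^\tau$. If $z\ge1-\eps$, then $1-z^\tau\le1/8$, so $1-p(z)\le\binom{2a}a8^{-a}\le2^{-a}\le\eta$. If $z\le1-\varphi^2/4$, then $z^\tau\le e^{-1/(64\eta)}\le1/8$, and the same bound gives $p(z)\le\eta$. So \eqref{eq:p} holds.

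The exponents in $p$ are multiples of $\tau$ between $a\tau\ge t$ and $2a\tau=O(\eps^{-1}\log n)=O(\varphi^{-2}\log^3n)$. The absolute values of its coefficients sum to at most $\sum_j\binom{2a}j2^{2a-j}\le9^a=\Lambda^{O(1)}$. Squaring gives item 1, after adding $2t$ to $\Gamma$ with coefficient $0$ if necessary.

In both cases, \eqref{eq:p} gives $\|H-P\|=O(\sqrt\theta)$, and item 2 follows from Lemma \ref{lem:basic}. Expanding $\one_{C_i}$ in the eigenbasis of $M$ gives
\[
\|(I-F)\one_{C_i}\|^2\le O(\eta)\|P\one_{C_i}\|^2+\|(I-P)\one_{C_i}\|^2=O(\eta)|C_i|.\qedhere
\]
\end{proof}

The remaining parameters are
\[
K=\max\Big\{\sum_{\ell\in\Gamma}|c_\ell|,\ 6Be^{32\eps t/\rho}\Big\},\qquad
s=\Big\lceil\frac nmK\log^4n\Big\rceil,\qquad b=\frac{sm}n,\qquad \xi=\frac\theta{K^2}.
\]
Each of $K$, $b$, $1/\xi$ and $s/k$ is at most $\Lambda^{O(1)}$. Lemma \ref{lem:basic} gives $|F(x,y)|\le2K/m$.

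Let $S$ consist of $s$ independent uniform samples from $V$. Repeated vertices count as distinct elements of $S$. The next lemma is a version of standard collision counting \cite{GR,GKLMS,KKW}. Its algorithms and proof are in Appendix \ref{app:estimator}.

\begin{lemma}\label{lem:estimator}
For $\delta\in[0,1]$, \textsc{InitEstimator}$(S,\delta)$ runs in time $\varphi^{-2}km^{1-\delta}\Lambda^{O(1)}$ and builds a structure $\mathcal D$ of size $km^{1-\delta}\Lambda^{O(1)}+\tO(\varphi^{-2})$. With high probability over $S$ and $\mathcal D$, the following holds for all $x\in V$. The deterministic procedure \textsc{Estimate}$(\mathcal D,x)$ runs in time $\varphi^{-2}m^\delta\Lambda^{O(1)}$ and lists the nonzero entries of an array $(\wh M_\ell(x,u))_{\ell\in\Gamma,u\in S}$ such that
\[
|\wh M_\ell(x,u)-M^\ell(x,u)|\le\frac\xi m,\qquad\text{and}\qquad \wh M_\ell(x,u)=0\ \text{ unless }\ M^\ell(x,u)\ge\frac\xi{3m}.
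\]
\end{lemma}

For $x\in V$ and $u\in S$, put $w(x,u)=\frac nsF(x,u)$ and $\wh w(x,u)=\frac ns\sum_\ell c_\ell\wh M_\ell(x,u)$. When the conclusion of Lemma \ref{lem:estimator} holds,
\begin{equation}\label{eq:w}
|\wh w(x,u)-w(x,u)|\le\frac{\theta}{Kb}.
\end{equation}

Besides the scalar Chernoff and Bernstein inequalities, we use the following form of the matrix Chernoff bound.

\begin{lemma}[Consequence of Theorem 1.1 in \cite{Tropp}]\label{lem:tropp}
Let $Y_1,\dots,Y_s$ be independent positive semidefinite $n\times n$ matrices with $\|Y_j\|\le R$. If $r>0$ and $r\ge2e\|\sum_j\E Y_j\|$, then $\Pr[\|\sum_jY_j\|\ge r]\le n2^{-r/R}$.
\end{lemma}

\section{Spectral clustering oracle}\label{sec:oracle}

\subsection{Our techniques}

The oracles of \cite{SP,KKW} represent a cluster by sampled vertices whose embeddings lie near the cluster center. The squared distances of all embeddings to their centers sum to $O(k\eta)$ \cite{GKLMS}. On the other hand, moving every point of one cluster by the length of its center contributes only about $1$ to this sum. So when $k\eta\gg1$, the bound does not guarantee a good representative for every cluster. Gluch et al.\ \cite{GKLMS} handle this by trying all partitions of a sample. We partition the sample efficiently instead, in three steps.

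\paragraph{Rounding by a convex program.} Let $S_i$ be the set of samples in $C_i$. The matrix $W=(w(u,v))_{u,v\in S}$ is close in spectral norm to the matrix $J$ that averages over each $S_i$. This says little about individual rows of $W$. We therefore compute a \emph{nonnegative} matrix $X$ close to $W$, with small entries and row sums at most $1$. It exists because $J$ is such a matrix. For $X$, closeness to $J$ does control rows: a typical row in \emph{each} $S_i$ must put almost all its mass on $S_i$. Such a row yields a rough copy of $S_i$. An eigenvalue test certifies the copy, and one multiplication by $W$ sharpens it.

\paragraph{Making the program local.} Solving this program on all of $S$ would cost $\poly(k)$. We show that a walk of length $2t$ from a typical vertex of $C_i$ ends at any typical vertex of $C_i$ with probability at least $3/(Km)$. Only $O(Kb)$ samples can be hit with probability of this order. Hence most of $S_i$ lies in a computable set of size $\Lambda^{O(1)}$, and it is enough to solve programs of that size.

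\paragraph{Resolving overlaps.} The recovered samples define sets $T_i\subseteq V$ with $|T_i\triangle C_i|=O(\eta)|C_i|$. These sets may overlap, and the errors of many of them may fall inside one cluster. However, within any subfamily, half of the sets have a small overlap with the rest. We give that half the \emph{lowest} priority and recurse on the others. A set loses vertices only to the sets still present in its own round, so the loss does not accumulate over rounds.

\medskip
Several ingredients have precedents. Rounding in spectral norm and sharpening rough clusters are central to Sinop's algorithm \cite{Sinop}. Nonnegativity and row-sum constraints appear in the $k$-means relaxation of Peng and Wei \cite{PW}. Similarity graphs on a sample are used in \cite{CPS,SP}. Thresholding dot products with sampled centers, in $O(\log k)$ halving rounds, comes from \cite{GKLMS}. Our priority rule is a batched form of the smallest-last ordering \cite{MB}.

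\subsection{The clustering oracle}

Algorithm \ref{alg:construct} is the preprocessing phase. It computes sets $\wh S_1,\dots,\wh S_k\subseteq S$, which define exact and estimated \emph{scores}
\[
\sigma_i(x)=\sum_{u\in\wh S_i}w(x,u),\qquad \wh\sigma_i(x;\mathcal D)=\sum_{u\in\wh S_i}\wh w(x,u).
\]
Here $\wh w$ is obtained from \textsc{Estimate}$(\mathcal D,x)$. Vectors and matrices indexed by $S$ are stored sparsely.

\begin{algorithm}[H]
\caption{\textsc{ConstructOracle}$(G,k,\varphi,\eps,\gamma,\delta)$}\label{alg:construct}
Draw the sample $S$\;
$\mathcal D_0\gets\textsc{InitEstimator}(S,1/2)$ and $\mathcal D\gets\textsc{InitEstimator}(S,\delta)$\;
Run \textsc{Estimate}$(\mathcal D_0,u)$ for all $u\in S$, and set $\wh W(u,v)=\frac12(\wh w(u,v)+\wh w(v,u))$\;
Collect the \emph{candidates} output by \textsc{FindCandidates}$(u)$ for all $u\in S$\;
Form the graph $\mathcal H$ on the candidates, joining two if they share at least $b/4$ samples\;
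\lIf{$\mathcal H$ does not have exactly $k$ components}{\Return \textbf{fail}}
Choose one candidate from each component, and call them $\wh S_1,\dots,\wh S_k$\;
$\rank\gets\textsc{RankClusters}()$\;
Draw a $\lceil\log(100k)\rceil$-wise independent $h:V\to[k]$ with $\Pr[h(x)=i]\le2/k$ for all $x,i$\;
\Return $\mathcal D$, $\rank$, $h$, and the list $\{i:u\in\wh S_i\}$ for each $u\in S$\;
\end{algorithm}

For $h$, take a random polynomial of degree less than $\lceil\log(100k)\rceil$ over a field with between $n$ and $2n$ elements. Number the field elements and reduce the values modulo $k$.

\begin{algorithm}[H]
\caption{\textsc{FindCandidates}$(u)$}\label{alg:candidates}
$N\gets\{v\in S:\wh M_{2t}(u,v)\ge\frac2{Km}\}$\;
Let $\mathcal P$ be the set of matrices in $[0,2/b]^{N\times N}$ whose row sums are at most $1$\;
Find $X\in\mathcal P$ that minimizes $\|X-\wh W_N\|$ up to an additive error $\sqrt\theta$\;
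\ForEach{row $y\in\R^N$ of $X$}{
  $T\gets\{v\in N:(\wh W_Ny)(v)\ge\frac1{4Bb}\}$\;
  \If{$1\le|T|\le3Bb$, one eigenvalue of $\wh W_T$ is $\ge0.8$, and all others are $\le0.2$}{
    Output the candidate $T'=\{v\in S:(\wh W\one_T)(v)\ge1/2\}$\;
  }
}
\end{algorithm}

\begin{algorithm}[H]
\caption{\textsc{RankClusters}$()$}\label{alg:rank}
$\mathcal I\gets[k]$ and $r\gets1$\;
\While{$\mathcal I\ne\emptyset$}{
  Draw $s$ fresh uniform vertices $x$, and compute $\mathcal I(x)=\{i\in\mathcal I:\wh\sigma_i(x;\mathcal D_0)\ge0.65\}$\;
  For $i\in\mathcal I$, let $\wh\kappa_i$ be the number of draws with $i\in\mathcal I(x)$ and $|\mathcal I(x)|\ge2$\;
  Give rank $r$ to the $\lceil|\mathcal I|/2\rceil$ indices with the smallest $\wh\kappa_i$, and remove them from $\mathcal I$\;
  $r\gets r+1$\;
}
\end{algorithm}

Algorithms \ref{alg:search} and \ref{alg:which} form the query phase. They use no fresh randomness, so their answers do not depend on the order of the queries. The oracle in item 3 of Theorem \ref{thm:main} is \textsc{SearchIndex} itself.

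\begin{algorithm}[H]
\caption{\textsc{SearchIndex}$(x)$}\label{alg:search}
\lIf{no index $i$ has $\wh\sigma_i(x;\mathcal D)\ge0.75$}{\Return \textbf{outlier}}
\Return such an index of the largest rank, breaking ties by the smallest index\;
\end{algorithm}

\begin{algorithm}[H]
\caption{\textsc{WhichCluster}$(G,x)$}\label{alg:which}
\lIf{\textsc{SearchIndex}$(x)$ returns an index $i$}{\Return $i$}
\Return $h(x)$\;
\end{algorithm}

\section{Analysis of the oracle}\label{sec:analysis}

\subsection{Key properties}

Throughout this section, $G$ satisfies the assumptions of Theorem \ref{thm:main}. We first show that every cluster contains many vertices whose walks cover most of it. This is a two-endpoint version of the known fact that a walk stays in a set of conductance $\eps$ for $t$ steps with probability $e^{-O(\eps t)}$ \cite{OT}.

\begin{defn}[Seed]
A vertex $x\in C_i$ is a \emph{seed} if $M^{2t}(x,y)\ge\frac3{Km}$ for all but at most $\rho|C_i|/4$ vertices $y\in C_i$.
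\end{defn}

\begin{lemma}\label{lem:seed}
At least half of the vertices of every cluster are seeds.
\end{lemma}

\begin{proof}
Fix a cluster $C$. For $v\in C$, let $\beta(v)=|E(\{v\},V\setminus C)|/d$. Let $\bar M$ be the lazy walk matrix of $G[C]$ padded with loops. It agrees with $M$ off the diagonal, and $\bar M(v,v)=M(v,v)+\beta(v)/2$. Since $M(v,v)\ge1/2$,
\[
M(v,v')\ge\frac{\bar M(v,v')}{1+\beta(v)}\ge e^{-\beta(v)}\bar M(v,v')\qquad(v,v'\in C).
\]
All eigenvalues of $\bar M$ except the top one lie in $[0,1-\varphi^2/4]$. By \eqref{eq:t}, it follows that $\bar M^{2t}(x,y)\ge\frac1{2|C|}$ for all $x,y\in C$.

Let $v_0,\dots,v_{2t}$ be an $\bar M$-walk from a uniform vertex of $C$. Put $Y=\sum_{r<2t}\beta(v_r)$ and $g(x,y)=\E[Y\mid v_0=x,\,v_{2t}=y]$. Summing over walks that stay in $C$, and then applying Jensen's inequality, we get
\[
M^{2t}(x,y)\ge\bar M^{2t}(x,y)\,\E[e^{-Y}\mid v_0=x,\,v_{2t}=y]\ge\frac{e^{-g(x,y)}}{2Bm}.
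\]
Each $v_r$ is uniform on $C$, so
\[
2\eps t\ge\E Y=\sum_{x,y\in C}\frac{\bar M^{2t}(x,y)}{|C|}\,g(x,y)\ge\frac1{2|C|^2}\sum_{x,y\in C}g(x,y).
\]
By Markov's inequality, $g(x,\cdot)$ has average at most $8\eps t$ for at least half of the vertices $x\in C$. For such an $x$, at most $\rho|C|/4$ vertices $y$ have $g(x,y)>32\eps t/\rho$. All other $y$ satisfy $M^{2t}(x,y)\ge3/(Km)$ by the choice of $K$.
\end{proof}

Next we collect the properties of the sample. Let $S_i$ be the set of samples that lie in $C_i$. Define $W,J\in\R^{S\times S}$ by $W(u,v)=w(u,v)$ and $J=\sum_i\one_{S_i}\one_{S_i}^T/|S_i|$. Let $Z\in\R^{V\times S}$ be the matrix with columns $\sqrt{n/s}\,\one_u$ for $u\in S$, so that $W=(HZ)^T(HZ)$.

\begin{lemma}\label{lem:sample}
With high probability, all of the following hold.
\begin{enumerate}
\item[(S1)] $b/2\le|S_i|\le2Bb$ for all $i$.
\item[(S2)] $\sum_{u\in S}M^\ell(x,u)\le2b/m$ for all $x\in V$ and $\ell\in\Gamma$.
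\item[(S3)] Every $S_i$ contains a sample $u$ such that $M^{2t}(u,v)\ge\frac3{Km}$ for all but at most $\rho|S_i|$ samples $v\in S_i$.
\item[(S4)] $\|HZ\|\le2$ and $\|W-J\|=O(\sqrt\theta)$.
\item[(S5)] $\big|\sum_{u\in S_i}w(x,u)-(F\one_{C_i})(x)\big|\le1/20$ for all $x\in V$ and all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b\ge K\log^4n$, and hence $\theta b\ge\log^2n$. Each event below fails with probability $e^{-\Omega(\log^2n)}$, and we take a union bound over $n^{O(1)}$ events.

(S1) Let $b_i=\E|S_i|=s|C_i|/n\in[b,Bb]$. The Chernoff bound gives $\big||S_i|-b_i\big|\le\sqrt\theta\,b_i$.

(S2) The terms are independent and lie in $[0,2/m]$. Their sum has mean $s/n=b/m$, and we apply the Chernoff bound.

(S3) For a fixed seed $x\in C_i$, the expected number of samples among its exceptional vertices is at most $\rho b_i/4$. By the Chernoff bound, the actual number is at most $\rho b_i/2\le\rho|S_i|$, simultaneously for all seeds. By Lemma \ref{lem:seed}, $S_i$ contains a seed except with probability $e^{-b/2}$.

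(S4) For $u\in S$, let $Y_u=\frac ns(H-Q)\one_u\one_u^T(H-Q)$. Then $\sum_u\E Y_u=(H-Q)^2$ has norm $O(\theta)$, and
\[
\|Y_u\|\le\frac ns\big(2F(u,u)+2Q(u,u)\big)\le\frac{6K}b\le\frac6{\log^4n}.
\]
Lemma \ref{lem:tropp} with $r=\Theta(\theta)$ gives $\|(H-Q)Z\|^2=\|\sum_uY_u\|=O(\theta)$. Next, $(QZ)^T(QZ)=\sum_i\one_{S_i}\one_{S_i}^T/b_i$. Its distance from $J$ is $\max_i\big||S_i|/b_i-1\big|\le\sqrt\theta$. Therefore $\|QZ\|$ and $\|HZ\|$ are at most $1+O(\sqrt\theta)\le2$, and
\[
\|W-J\|\le(\|HZ\|+\|QZ\|)\,\|(H-Q)Z\|+\sqrt\theta=O(\sqrt\theta).
\]

(S5) The $s$ independent terms $w(x,u)\one_{C_i}(u)$ have total mean $(F\one_{C_i})(x)$, and each is at most $2K/b$ in absolute value. Since $0\preceq F\preceq I$, their second moments sum to at most $\frac nsF^2(x,x)\le\frac nsF(x,x)\le2K/b$. As $2K/b\le2/\log^4n$, Bernstein's inequality applies.
\end{proof}

For the rest of this subsection, fix $S$, $\mathcal D_0$ and $\mathcal D$ for which the conclusions of Lemmas \ref{lem:estimator} and \ref{lem:sample} hold. Consider any call \textsc{FindCandidates}$(u)$. Since $\xi\le1/K$,
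\begin{equation}\label{eq:N}
\Big\{v\in S:M^{2t}(u,v)\ge\frac3{Km}\Big\}\subseteq N\subseteq\Big\{v\in S:M^{2t}(u,v)\ge\frac1{Km}\Big\}.
\end{equation}
By (S2), $|N|\le2Kb$. Put $\zeta=\|W-J\|+2\sqrt\theta=O(\sqrt\theta)$. The entries of $\wh W-W$ are bounded by \eqref{eq:w}, so
\begin{equation}\label{eq:zeta}
\|\wh W_T-J_T\|\le\|W-J\|+|T|\frac\theta{Kb}\le\zeta\qquad\text{for every nonempty }T\subseteq N.
\end{equation}
Write $\alpha_j(T)=|T\cap S_j|/|S_j|$. The nonzero eigenvalues of $J_T$ are exactly the nonzero numbers among $\alpha_1(T),\dots,\alpha_k(T)$.

The next lemma shows that the eigenvalue test admits only accurate candidates, whatever $u$ and $X$ may be.

\begin{lemma}\label{lem:sound}
If $T$ passes the test in Algorithm \ref{alg:candidates}, then there is a unique $i$ with $\alpha_i(T)\ge3/4$. The resulting candidate satisfies $|T'\triangle S_i|=O(\theta b)$.
\end{lemma}

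\begin{proof}
By \eqref{eq:zeta} and Weyl's inequality, corresponding eigenvalues of $\wh W_T$ and $J_T$ differ by at most $\zeta\le1/20$. So one index $i$ has $\alpha_i(T)\ge3/4$, and $\alpha_j(T)\le1/4$ for all $j\ne i$.

The vector $J\one_T$ equals $\alpha_j(T)$ on $S_j$. Hence $|((\wh W-J)\one_T)(v)|\ge1/4$ for every $v\in T'\triangle S_i$. By \eqref{eq:w}, the entries of $(\wh W-W)\one_T$ are at most $2\theta\le1/8$ in absolute value. Therefore
\[
|T'\triangle S_i|\le64\,\|(W-J)\one_T\|^2\le64\,\|W-J\|^2\cdot3Bb=O(\theta b).\qedhere
\]
\end{proof}

In this situation we call $T'$ a \emph{candidate for $C_i$}. We now show that no cluster is missed.

\begin{lemma}\label{lem:complete}
For every $i\in[k]$, some call to \textsc{FindCandidates} outputs a candidate for $C_i$.
\end{lemma}

\begin{proof}
Take $u\in S_i$ as in (S3), and let $N_i=N\cap S_i$. By \eqref{eq:N}, $|N_i|\ge(1-\rho)|S_i|$. By (S1), $J_N\in\mathcal P$. Thus \eqref{eq:zeta} gives $\|X-\wh W_N\|\le\zeta+\sqrt\theta$, and so $\|X-J_N\|\le3\zeta\le\rho$. It follows that
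\[
\one_{N_i}^TX\one_{N_i}\ge\frac{|N_i|^2}{|S_i|}-\rho|N_i|\ge(1-2\rho)|N_i|.
\]
Some row $y$ of $X$ therefore has mass at least $1-2\rho$ on $N_i$. Since $X\in\mathcal P$, this row is nonnegative, has mass at most $2\rho$ outside $N_i$, and satisfies $\|y\|^2\le2/b$. By (S1) and $\rho=1/(32B)$,
\[
J_Ny\ge\frac{1-2\rho}{2Bb}\ge\frac3{8Bb}\ \text{ on }N_i,\qquad
J_Ny\le\frac{4\rho}b=\frac1{8Bb}\ \text{ on }N\setminus N_i.
\]
Both bounds are at distance $1/(8Bb)$ from the threshold $1/(4Bb)$. So the set $T$ obtained from $y$ satisfies
\[
|T\triangle N_i|\le(8Bb)^2\,\|(\wh W_N-J_N)y\|^2\le128B^2\zeta^2b=O(\theta b).
\]
As $\theta$ is small, this gives $1\le|T|\le3Bb$, $\alpha_i(T)\ge0.9$, and $\alpha_j(T)\le0.1$ for $j\ne i$. By \eqref{eq:zeta} and Weyl's inequality, $T$ passes the test.
\end{proof}

Two candidates for the same cluster share at least $b/2-O(\theta b)\ge b/4$ samples. Two candidates for different clusters share $O(\theta b)<b/4$ samples. Hence $\mathcal H$ is a disjoint union of $k$ cliques, one for each cluster, and Algorithm \ref{alg:construct} does not fail. After renumbering the clusters, which defines the permutation $\pi$, we have
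\begin{equation}\label{eq:Shat}
|\wh S_i\triangle S_i|=O(\theta b)\qquad\text{for all }i\in[k].
\end{equation}

The following lemma passes from the sample to the whole graph. Its bound involves $\eta$ rather than $\theta$, which is why the sample size need not grow as $\eps\to0$.

\begin{lemma}\label{lem:score}
Suppose that $\{x:\sigma_i(x)\ge0.8\}\subseteq T_i\subseteq\{x:\sigma_i(x)\ge0.6\}$ for every $i\in[k]$. Then $|T_i\triangle C_i|=O(\eta m)$ for every $i$. If $\eta\le\log^{-2}n$, the sets $T_i$ are also pairwise disjoint.
\end{lemma}

\begin{proof}
By (S5), we can write $\sigma_i=F\one_{C_i}+e_i+r_i$, where
\[
e_i=\sqrt{n/s}\;FZ(\one_{\wh S_i}-\one_{S_i}),\qquad\|r_i\|_\infty\le1/20 .
\]
Every $x\in T_i\triangle C_i$ satisfies $|\sigma_i(x)-\one_{C_i}(x)|\ge1/5$.

Suppose first that $\eta>\log^{-2}n$, so that $\theta=\eta$. By (S4), $\|FZ\|\le2$. Then \eqref{eq:Shat} gives $\|e_i\|^2\le\frac{4n}s\cdot O(\eta b)=O(\eta m)$. By Lemma \ref{lem:filter}, the vector $F\one_{C_i}-\one_{C_i}+e_i$ has squared norm $O(\eta m)$. Its entries on $T_i\triangle C_i$ are at least $3/20$ in absolute value, and the bound follows.

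Now suppose that $\eta\le\log^{-2}n$. Then $F=M^{2t}$, so $0\le w(x,u)\le2/b$, and \eqref{eq:Shat} gives $\|e_i\|_\infty=O(\theta)<1/20$. Thus $\|\sigma_i-F\one_{C_i}\|_\infty<1/10$. The entries of $F\one_{C_i}-\one_{C_i}$ on $T_i\triangle C_i$ are then at least $1/10$ in absolute value, and Lemma \ref{lem:filter} again gives the bound. Finally, $x\in T_i$ implies $(F\one_{C_i})(x)>1/2$. Since $F$ is a stochastic matrix, this holds for at most one $i$.
\end{proof}

We next analyze the ranking. Let $\wt U_i=\{x\in V:\textsc{SearchIndex}(x)=i\}$.

\begin{lemma}\label{lem:rank}
With high probability over the draws in Algorithm \ref{alg:rank}, $|\wt U_i\triangle C_i|=O(\eta m)$ for all $i\in[k]$.
\end{lemma}

\begin{proof}
Let $T_i^+=\{x:\wh\sigma_i(x;\mathcal D_0)\ge0.65\}$ and $T_i^-=\{x:\wh\sigma_i(x;\mathcal D)\ge0.75\}$. Since $|\wh S_i|=O(b)$, \eqref{eq:w} shows that both estimates are within $O(\theta)\le0.05$ of $\sigma_i(x)$. Hence
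\[
\{\sigma_i\ge0.8\}\subseteq T_i^-\subseteq\{\sigma_i\ge0.7\}\subseteq T_i^+\subseteq\{\sigma_i\ge0.6\}.
\]
By Lemma \ref{lem:score}, there is $\Delta=O(\eta m)$ with $|T_i^\pm\triangle C_i|\le\Delta$ for all $i$. If $\eta\le\log^{-2}n$, the sets $T_i^-$ are disjoint. Then $\wt U_i=T_i^-$ and we are done. So assume $\theta=\eta$.

Consider a round with index set $\mathcal I$. For $i\in\mathcal I$, let $\kappa_i=\big|T_i^+\cap\bigcup_{j\in\mathcal I\setminus\{i\}}T_j^+\big|$. Suppose a vertex lies in exactly $q\ge2$ of the sets $T_i^+$ with $i\in\mathcal I$. It contributes $q$ to $\sum_i\kappa_i$, and it lies in $T_i^+\setminus C_i$ for at least $q-1\ge q/2$ of these indices. Therefore
\[
\sum_{i\in\mathcal I}\kappa_i\le2\sum_{i\in\mathcal I}|T_i^+\setminus C_i|\le2\Delta|\mathcal I|.
\]
It follows that at least $\lceil|\mathcal I|/2\rceil$ indices have $\kappa_i\le4\Delta$.

Conditioned on the earlier rounds, $\wh\kappa_i$ is binomial with parameters $s$ and $\kappa_i/n$. By the Chernoff bound, except with probability $e^{-\Omega(\theta b)}$,
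\[
\frac{\kappa_i}2-\theta m\le\frac ns\,\wh\kappa_i\le2\kappa_i+\theta m .
\]
With high probability this holds for all indices in all rounds. Every index $i$ removed in the round then has $\frac ns\wh\kappa_i\le8\Delta+\theta m$, and hence $\kappa_i\le16\Delta+4\theta m$.

Fix such an $i$. We have $\wt U_i\subseteq T_i^-$. A vertex of $T_i^-\setminus\wt U_i$ lies in $T_j^-$ for some $j\ne i$ with $\rank(j)\ge\rank(i)$. This $j$ belongs to $\mathcal I$, so the vertex is counted by $\kappa_i$. We conclude that $|\wt U_i\triangle C_i|\le\Delta+\kappa_i=O(\eta m)$.
\end{proof}

The last lemma bounds the effect of labeling the outliers.

\begin{lemma}\label{lem:hash}
Let $V_1,\dots,V_k$ be disjoint sets chosen independently of $h$, and let $\Delta=\max_i|V_i\triangle C_i|$. Add each vertex $x\notin\bigcup_iV_i$ to $V_{h(x)}$. With probability at least $0.99$, every set receives at most $4\Delta+\lceil\log(100k)\rceil$ new vertices.
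\end{lemma}

\begin{proof}
At most $k\Delta$ vertices are added, so we may assume $\Delta\ge1$. Let $r=\lceil\log(100k)\rceil$, and let $Y$ be the number of vertices added to a given set. By $r$-wise independence, $\E\binom Yr\le(2\Delta)^r/r!$. If $Y\ge4\Delta+r$, then $\binom Yr\ge(4\Delta)^r/r!$. By Markov's inequality this has probability at most $2^{-r}\le1/(100k)$. A union bound over the $k$ sets finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
With high probability, the conclusions of Lemma \ref{lem:estimator} (for both $\mathcal D_0$ and $\mathcal D$), Lemma \ref{lem:sample} and Lemma \ref{lem:rank} all hold. Since $m\le|C_i|$, Lemma \ref{lem:rank} gives item 3. Applying Lemma \ref{lem:hash} to the sets $\wt U_i$ gives item 2. The total failure probability is $0.01+O(1/n)\le0.05$. We bound time and space on this event, and stop any run that exceeds the bounds.

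\medskip\noindent\textbf{Running time.} Call $x\in V$ and $u\in S$ \emph{linked} if $M^\ell(x,u)\ge\xi/(3m)$ for some $\ell\in\Gamma$. This relation is symmetric on $S$. By (S2), every vertex is linked to at most $D=6b|\Gamma|/\xi=\Lambda^{O(1)}$ samples. By Lemma \ref{lem:estimator}, all estimates for unlinked pairs are zero. In particular, $\wh W$ has at most $D$ nonzero entries in each row and column.

Building $\mathcal D_0$ and $\mathcal D$ takes time $\varphi^{-2}k(m^{1/2}+m^{1-\delta})\Lambda^{O(1)}$. Computing $\wh W$ takes $s$ calls to \textsc{Estimate}$(\mathcal D_0,\cdot)$, for a total of $\varphi^{-2}km^{1/2}\Lambda^{O(1)}$.

In \textsc{FindCandidates} we have $|N|\le D$. The program for $X$ minimizes a spectral norm over an explicit bounded polytope, which contains a cube of side $\min\{2/b,1/|N|\}$. The required accuracy is $\sqrt\theta\ge1/\log n$. The ellipsoid method \cite{GLS} solves it in time $\poly(|N|,b,\log n)=\Lambda^{O(1)}$. The other steps of the call also take time $\Lambda^{O(1)}$, because $\wh W$ is sparse.

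The call at $u$ outputs at most $D$ candidates, and each of their elements is linked to a sample that is linked to $u$. So a candidate has at most $D^2$ elements, and a sample lies in at most $D^3$ candidates. We build $\mathcal H$ by listing, for each sample, the pairs of candidates that contain it. Finding all candidates and building $\mathcal H$ thus takes time $s\Lambda^{O(1)}=k\Lambda^{O(1)}$.

To find all nonzero estimated scores of a vertex, we call \textsc{Estimate} once. We then scan at most $D$ of the lists $\{i:u\in\wh S_i\}$, each of length at most $D^3$. Algorithm \ref{alg:rank} does this $O(s\log k)$ times with $\mathcal D_0$, which takes time $\varphi^{-2}km^{1/2}\Lambda^{O(1)}$. A query does it once with $\mathcal D$, which takes time $\varphi^{-2}m^\delta\Lambda^{O(1)}$. Since $m=\Theta(n/k)$ and $\Lambda=m^\eta\log n$, these are the claimed bounds.

\medskip\noindent\textbf{Space.} Besides $\mathcal D$, the oracle stores $k\Lambda^{O(1)}$ words for the lists, the ranks and $h$. The bound follows from Lemma \ref{lem:estimator}.
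\end{proof}

\begin{remark}\label{rem:space}
For $\delta>1/2$, the temporary structure $\mathcal D_0$ is larger than the final oracle. The proof does not use independence between $\mathcal D_0$ and $\mathcal D$, so we may set $\mathcal D_0=\mathcal D$. Both phases then run within the space bound of Theorem \ref{thm:main}, as in the setting of \cite{SZPH}. The preprocessing time becomes $\tO(\varphi^{-2}k(n/k)^{\delta+O(\eps/\varphi^2)})$.
\end{remark}

\section{Conclusion}

We have given a clustering oracle that recovers every cluster with an error rate linear in $\eps$ and independent of $k$. It needs only a constant conductance gap, and its query time is $(n/k)^{1/2+O(\eps/\varphi^2)}$ up to a factor $\varphi^{-2}\poly(\log n)$. The results are theoretical: we have not optimized the constants, including those in the exponent, and we have not implemented the oracle. We leave open whether the error rate $O(\eps/\varphi)$ can be reached with only a $\poly(1/\varphi)$ overhead per query. We also do not know whether the gap and the error can be made independent of $\gamma$.

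\appendix

\section{Algorithms and proof deferred from Section \ref{sec:prelim}}\label{app:estimator}

Let $R_1=\lceil400m^{1-\delta}/\xi^2\rceil$ and $R_2=\lceil400m^\delta/\xi^2\rceil$. A string over $\mathbb Z_{2d}$ describes a lazy walk: a symbol $j<d$ means ``move to neighbor $j+1$'', and any other symbol means ``stay''. Dictionaries are implemented as balanced search trees.

\begin{algorithm}[H]
\caption{\textsc{InitEstimator}$(S,\delta)$}
\For{each of $\Theta(\log n)$ independent repetitions}{
  Run $R_1$ independent lazy walks of length $t$ from every $u\in S$\;
  For each endpoint $v$, store the samples $u$ with a walk ending at $v$, and the number of such walks\;
  Store $\lceil\log(R_2+1)\rceil$ independent uniform strings of length $\max\Gamma$ over $\mathbb Z_{2d}$\;
}
\end{algorithm}

\begin{algorithm}[H]
\caption{\textsc{Estimate}$(\mathcal D,x)$}
\For{each $\ell\in\Gamma$ and each repetition}{
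  \For{$j=1,\dots,R_2$}{
    Add coordinatewise the stored strings selected by the binary digits of $j$\;
    Follow the first $\ell-t$ symbols of the sum from $x$, and let $v$ be the endpoint\;
    For each $u$ stored at $v$, add its number of walks divided by $R_1R_2$ to a counter for $(\ell,u)$ in this repetition\;
  }
}
Let $\wh M_\ell(x,u)$ be the median of the counters for $(\ell,u)$, where untouched counters are $0$\;
Replace every value that is at most $\frac{2\xi}{3m}$ by $0$, and list the remaining values\;
\end{algorithm}

\begin{proof}[Proof of Lemma \ref{lem:estimator}]
Fix $S,x,u,\ell$ and one repetition. Sums of independent uniform strings over distinct nonempty index sets are uniform and pairwise independent. So the $R_2$ endpoints of the walks from $x$ are pairwise independent, with distribution $q_2=M^{\ell-t}\one_x$. They are independent of the $R_1$ endpoints of the walks from $u$, which have distribution $q_1=M^t\one_u$.

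The counter is the fraction of pairs of walks with equal endpoints. Its mean is $\langle q_1,q_2\rangle=M^\ell(x,u)$. Two such pairs are independent unless they share a walk. Since $\ell-t\ge t$, Lemma \ref{lem:basic} bounds the entries of $q_1$ and $q_2$ by $2/m$. The variance of the counter is therefore at most
\[
\frac{\langle q_1,q_2\rangle}{R_1R_2}+\frac{\sum_vq_1(v)q_2(v)^2}{R_1}+\frac{\sum_vq_1(v)^2q_2(v)}{R_2}
\le\frac2{mR_1R_2}+\frac4{m^2R_1}+\frac4{m^2R_2}\le\frac{\xi^2}{40m^2}.
\]
By Chebyshev's inequality, the error exceeds $\xi/(3m)$ with probability less than $1/4$. With high probability, the median then has error at most $\xi/(3m)$ for all $n^{O(1)}$ triples $(x,u,\ell)$. The last line of \textsc{Estimate} gives the two stated properties.

There are $\tO(sR_1)=km^{1-\delta}\Lambda^{O(1)}$ stored walks, and the strings take $\tO(\varphi^{-2})$ words. This gives the bounds for \textsc{InitEstimator}.

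For the time of \textsc{Estimate}, fix a vertex $v$ and a repetition. A walk from a uniform vertex has a uniform endpoint. Hence each of the $s$ samples is stored at $v$ with probability at most $R_1/n$, independently of the others. The list at $v$ has expected length at most $sR_1/n=bR_1/m\le\Lambda^{O(1)}$. By the Chernoff bound, with high probability all lists have length $\Lambda^{O(1)}$. \textsc{Estimate} runs $\tO(R_2)$ walks in time $\tO(\varphi^{-2})$ each, and scans one list per walk. It creates a counter only when that counter is first touched. Its running time is thus $\varphi^{-2}m^\delta\Lambda^{O(1)}$, and its working space is $\tO(s+\varphi^{-2})$.
\end{proof}

\section{Formal statement of Theorem \ref{thm:refine} and proof}\label{app:refine}

\begin{theoremtwo}[Formal; optimal misclassification error]\leavevmode
\begin{enumerate}
\item Under the assumptions of Theorem \ref{thm:main} and with the same preprocessing, there is a query procedure for which items 2 and 3 of that theorem hold with $O(\eps/\varphi)$ in place of $O(\eps/\varphi^2)$, with probability at least $0.95$. Its query time is larger by a factor $d^{O(1/\varphi^3)}$.
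\item There is an absolute constant $c'>0$ with the following property. For all $k\ge2$ and $0<\eps\le\varphi\le c'$, there are arbitrarily large $5$-regular graphs (with loops) that have two $\frac12$-balanced $(k,\varphi,\eps)$-clusterings such that any disjoint sets $U_1,\dots,U_k$ satisfy
\[
\min_\pi\max_i\frac{|U_{\pi(i)}\triangle C_i|}{|C_i|}\ge c'\,\frac\eps\varphi
\]
for at least one of the two clusterings $C_1,\dots,C_k$.
\end{enumerate}
\end{theoremtwo}

For item 1 we run gradient descent on a smoothed cut objective. Improving a given set by minimizing a cut objective goes back at least to \cite{AL}, and Huber-type losses are used for local clustering in \cite{LG}. For constant $\varphi$, the obstruction in item 2 is known \cite{FKKLMW,KKW}. We only track its dependence on $\varphi$.

\begin{proof}
\textbf{Proof of item 1.} Let $\chi(a)=\max\{-\varphi,\min\{\varphi,a\}\}$ and $\psi(a)=\int_0^a\chi$. Thus $\psi(a)=a^2/2$ for $|a|\le\varphi$, and $\psi(a)=\varphi|a|-\varphi^2/2$ otherwise. For $z\in\R^V$, define
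\[
\Psi(z)=\frac1{2d}\sum_{\{x,y\}\in E}\psi(z(x)-z(y)),\qquad
(\mathcal Tz)(x)=z(x)+\frac1{2d}\sum_{y\sim x}\chi(z(y)-z(x)).
\]
Then $\mathcal Tz=z-\nabla\Psi(z)$. Assume the conclusion of Lemma \ref{lem:rank}. Put $r=\lceil\varphi^{-3}\rceil$, $z_i=\mathcal T^r\one_{\wt U_i}$ and $V_i=\{x:z_i(x)>1/2\}$. The new procedure returns $i$ if $x\in V_i$, and treats all other vertices as outliers.

\emph{Disjointness and cost.} The map $\mathcal T$ is nondecreasing in every coordinate and fixes constant vectors, so $z_i\in[0,1]^V$. It also satisfies $\mathcal T(\one_V-z)=\one_V-\mathcal Tz$. For $i\ne j$ we have $\one_{\wt U_i}\le\one_V-\one_{\wt U_j}$, and hence $z_i\le\one_V-z_j$. The sets $V_i$ are therefore disjoint.

The value $z_i(x)$ depends only on the ball of radius $r$ around $x$, and it is zero unless that ball meets $\wt U_i$. So a query needs $d^{O(r)}$ calls to \textsc{SearchIndex} and $d^{O(r)}$ further operations.

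\emph{Descent.} The function $\Psi$ is convex. Since $\chi$ is $1$-Lipschitz and $\|L\|\le2$, we have $\Psi(z+g)\le\Psi(z)+\langle\nabla\Psi(z),g\rangle+\frac12\|g\|^2$ for all $z,g$. Fix $i$ and let $f=\one_{C_i}$. For every $z$,
\begin{align*}
\Psi(\mathcal Tz)&\le\Psi(z)-\tfrac12\|\nabla\Psi(z)\|^2\le\Psi(f)+\langle\nabla\Psi(z),z-f\rangle-\tfrac12\|\nabla\Psi(z)\|^2\\
&=\Psi(f)+\tfrac12\|z-f\|^2-\tfrac12\|\mathcal Tz-f\|^2 .
\end{align*}
The first inequality shows that $\Psi$ does not increase along the iteration. Also $\Psi(f)\le\varphi\eps|C_i|/2$. Summing over the $r$ steps gives
\[
r\Psi(z_i)+\tfrac12\|z_i-f\|^2\le r\Psi(f)+\tfrac12|\wt U_i\triangle C_i|=O(\eta m).
\]
Consequently,
\begin{equation}\label{eq:descent}
\Psi(z_i)=O(\varphi\eps m),\qquad\|z_i-f\|^2=O(\eta m).
\end{equation}

\emph{Rounding.} For each $j\in[k]$, let $a_j$ be a median of $z_i$ on $C_j$, and let $f_j\in\{0,1\}$ be the value of $f$ on $C_j$. At least half of the vertices $x\in C_j$ satisfy $|z_i(x)-f_j|\ge|a_j-f_j|$. By \eqref{eq:descent}, $|a_j-f_j|=O(\sqrt\eta)\le1/4$.

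Let $g:C_j\to[0,1]$ be the positive part of $z_i-a_j$ or of $a_j-z_i$. Its support has at most $|C_j|/2$ vertices. Applying $\phi_{\rm in}(C_j)\ge\varphi$ to the level sets of $g^2$ and integrating gives
\[
\varphi d\,\|g\|^2\le\sum_{\{x,y\}\in E(G[C_j])}|g(x)^2-g(y)^2|.
\]
We claim that for all $a,a'\in[0,1]$,
\[
|a^2-a'^2|\le\frac4\varphi\,\psi(a-a')+\frac\varphi2(a^2+a'^2).
\]
If $|a-a'|>\varphi$, the left side is at most $2|a-a'|\le\frac4\varphi\psi(a-a')$. Otherwise it is at most $(a-a')^2/\varphi+\varphi(a+a')^2/4$, which also implies the claim.

Since $|g(x)-g(y)|\le|z_i(x)-z_i(y)|$, the last two displays yield
\[
\frac{\varphi d}2\|g\|^2\le\frac4\varphi\sum_{\{x,y\}\in E(G[C_j])}\psi(z_i(x)-z_i(y)).
\]
Sum this over both choices of $g$ and over all $j$. By \eqref{eq:descent},
\[
\sum_{j=1}^k\sum_{x\in C_j}(z_i(x)-a_j)^2\le\frac{32}{\varphi^2}\Psi(z_i)=O\Big(\frac{\eps m}\varphi\Big).
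\]
Every vertex of $V_i\triangle C_i$ contributes at least $1/16$ to the left side. Hence $|V_i\triangle C_i|=O(\eps/\varphi)|C_i|$. Lemma \ref{lem:hash} then gives the statement for partitions.

\medskip\noindent\textbf{Proof of item 2.} There is a constant $\lambda\in(0,1]$ such that, for every sufficiently large even order, some $3$-regular graph has at least $\lambda|X|$ edges leaving each set $X$ of at most half its vertices \cite{Bol}. Assume $\eps\le\varphi\le\lambda/20$. Let $n_0$ be large and even, let $q=\lfloor\eps n_0\rfloor$, and let $r$ be the largest even integer not exceeding $\lambda q/(10\varphi)$. Then $q\le r\le n_0/10$ and $r=\Omega(\eps n_0/\varphi)$.

Take disjoint expanders as above on sets $A_1,\dots,A_k$ of size $n_0$ and on a set $A_0$ of size $r$. Join $A_0$ to each of $A_1$ and $A_2$ by a matching of $q$ edges, and pad with loops to degree $5$. The two clusterings are obtained from $A_1,\dots,A_k$ by adding $A_0$ to $A_1$ or to $A_2$. Both are $\frac12$-balanced, and all outer conductances are at most $q/(5n_0)\le\eps$. Each $A_j$ has inner conductance at least $\lambda/5\ge\varphi$.

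By symmetry, it remains to check the inner conductance of $A_0\cup A_1$. Given a cut of this set, choose a side $X$ with $a=|X\cap A_1|\le n_0/2$. It suffices to show that at least $5\varphi|X|$ edges cross the cut. If $|X\cap A_0|\le r/2$, then at least $\lambda|X|\ge5\varphi|X|$ edges cross. Otherwise $a'=|A_0\setminus X|<r/2$, and the number of crossing edges is at least
\[
\lambda(a+a')+\max\{0,q-a-a'\}\ge\lambda\max\{a,q\}\ge\frac\lambda2(a+q)\ge5\varphi(a+r)\ge5\varphi|X|.
\]
So both partitions are $(k,\varphi,\eps)$-clusterings.

Suppose that $|U_i\triangle A_1|<r/2$ and $|U_j\triangle(A_0\cup A_1)|<r/2$ for some $i,j$. Both sets contain more than half of $A_1$, so $i=j$. The triangle inequality then gives $r=|A_0|<r$, a contradiction. Hence, in one of the two clusterings, the cluster containing $A_1$ differs from every $U_i$ in at least $r/2=\Omega(\eps n_0/\varphi)$ vertices. This cluster has at most $2n_0$ vertices, and the claim follows.
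\end{proof}

\end{document}
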